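\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}\,}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Leb}{{\rm Leb}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ozeta}{\overline{\zeta}}
\newcommand{\one}{{\bf 1}}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title{\bf A short proof of the laws of large numbers for combinatorial
optimization on random geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
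Take $n$ independent points from a diffuse distribution $\mu$ on $\R^d$ and
join those lying within distance $r_n$ of each other. Mitsche and Penrose
proved a strong law of large numbers, as $nr_n^d\to t\in(0,\infty)$, for a
class of nearly additive functionals that includes the independence and
domination numbers of this graph. We give a short proof of their theorem in
its full generality. We compare the functional with its average over a
sliding window, and find the limit of that average by Lebesgue's
differentiation theorem. The proof needs no subadditive limit theorem, no
approximation of $\mu$, and no separate argument for the singular part of
$\mu$. Averaging over windows also gives a direct proof of their law of large
numbers in the dense limit.
\end{abstract}

\section{Introduction}

A random geometric graph has as its vertices $n$ independent points with a
common distribution $\mu$ on $\R^d$, two of them being adjacent when their
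distance is at most $r_n$. The model goes back to Gilbert \cite{Gilbert} and
is the subject of the monograph \cite{RGG}. We consider the
{\em thermodynamic limit}, in which $nr_n^d$ tends to a positive finite
constant, and the {\em dense limit}, in which $nr_n^d\to\infty$ while
$r_n\to0$.

Parameters such as the independence, domination and clique-covering numbers
are defined by optimizing over the whole graph. They are nevertheless nearly
additive: cutting the vertex set in two changes their total by an amount
controlled by the number of vertices near the cut. Mitsche and Penrose
\cite{MP} turned this property into a general law of large numbers (LLN) in
the thermodynamic limit, valid even if $\mu$ has unbounded support or a
singular part. From it they deduced an LLN in the dense limit, as well as LLNs
for weighted travelling salesman, matching and spanning tree problems.

Their proof, the only one we know of, adapts the classical method for
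Euclidean functionals \cite{BHH,Yukich}. A subadditive limit theorem first
produces the limiting constant for homogeneous Poisson input. The result is
then extended three times: to piecewise constant densities; to such densities
plus a singular measure, by covering the singular part with small cubes and
splitting the sample into three Poisson processes; and to general $\mu$, by
approximation and coupling. See Lemmas 5.1--5.6 and Proposition 2.3(i),(ii)
of \cite{MP} (we use the numbering of the arXiv version).

In this paper we replace these stages by two observations, which apply to
every $\mu$ at once.
\begin{itemize}
\item Cut the sample along a grid of mesh $sr_n$ and {\em average over the
position of the grid}. Each point is near a cut for a fraction at most $2d/s$
of the positions, wherever the point lies. So for large $s$ the functional is
close to an integral, over $x\in\R^d$, of its value in a window centred at $x$.
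\item For Lebesgue-almost every $x$, the sample in that window is
asymptotically a homogeneous Poisson process. The sublinear growth hypothesis
of \cite{MP} provides the {\em uniform integrability} needed to integrate
this limit over $x$, so the singular part of $\mu$ needs no further attention.
\end{itemize}
The existence of the limiting constant comes out of the same argument, and
does not have to be proved first.

Both devices have a history. Shifting a grid to make the cut cheap is the
strategy of Hochbaum and Maass \cite{HM} in approximation algorithms. Our
Lemma \ref{lemwindow}, and the order in which we take limits, are modelled on
the integral-geometric sandwich of Nazarov and Sodin \cite{NS} for nodal sets,
which Auffinger, Lerario and Lundberg \cite{ALL} used to count components of
random geometric complexes. Coupling with a homogeneous Poisson process at a
Lebesgue point is due to Penrose and Yukich \cite{PY}. The closest argument to
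ours is that of Goel, Trinh and Tsunoda \cite{GTT}, who apply this coupling
cube by cube to Betti numbers, for densities lying in every $L^p$ with
$1\le p<\infty$. Our contribution is to combine these devices so that neither
regularity of $\mu$ nor a prior limit theorem for homogeneous input is needed.
The elementary Lemma \ref{lemelem} and the concentration step are essentially
as in \cite{MP}; we prove them here too.

\medskip
\textbf{Organization of the paper.} Section \ref{secstate} contains the
hypotheses and the two LLNs. The main one, for the thermodynamic limit, is
proved in Section \ref{secproof}. Section \ref{secdense} treats the dense
limit.

\section{Statement of general results}
\label{secstate}

\subsection{Preliminaries}

Fix $d\ge1$ and a probability measure $\mu$ on $\R^d$ without atoms. Write its
Lebesgue decomposition as $\mu=f\,\Leb+\mu^\perp$, where $\Leb$ is Lebesgue
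measure and $\mu^\perp$ is singular. Integrals with no domain shown are over
$\R^d$. Put $Q_s:=[-s/2,s/2)^d$, and write $B_r(x)$ for the closed Euclidean
ball of radius $r$ about $x$, $o$ for the origin, and $|\X|$ for the
cardinality of $\X$. For finite $\X\subset\R^d$, the graph $G(\X,r)$ joins the
pairs of points of $\X$ whose distance is at most $r$.

Let $X_1,X_2,\ldots$ be independent with law $\mu$, and let $N_n$ be an
independent Poisson variable with mean $n$. Set
$$
\X_n:=\{X_1,\ldots,X_n\},\qquad \Po_n:=\{X_1,\ldots,X_{N_n}\},
$$
so that $\Po_n$ is a Poisson process with intensity measure $n\mu$. For
$\lambda\ge0$, let $\cH_{\lambda,s}$ be a Poisson process on $Q_s$ with
constant intensity $\lambda$. Random variables $\xi_n$ converge
{\em completely} to a constant $c$ if $\sum_n\Pr[|\xi_n-c|>\eps]<\infty$ for
every $\eps>0$. This implies almost sure convergence.

Apart from the mapping and superposition theorems for Poisson processes
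\cite{LP} and basic integration theory, we use two standard results.

\medskip\noindent
{\em Lebesgue's differentiation theorem} \cite[Theorems 3.21, 3.22]{Folland}.
For Lebesgue-almost every $x$,
\begin{equation}
\int_{x+Q_h}|f(y)-f(x)|\,dy+\mu^\perp(x+Q_h)=o(h^d)
\qquad\text{as } h\downarrow0.
\label{eqLeb}
\end{equation}

\noindent
{\em McDiarmid's inequality} \cite{McD}. Let $F$ be a measurable function of
$n$ independent random variables, and suppose that altering any one argument
alters $F$ by at most $c$. Then
\begin{equation}
\Pr[|F-\E F|\ge u]\le 2\exp\left(-2u^2/(nc^2)\right),\qquad u>0.
\label{eqMcD}
\end{equation}

\subsection{A class of functionals on point sets}

Throughout, $\zeta$ maps the finite subsets of $\R^d$ to $[0,\infty)$ and
vanishes on $\emptyset$. For $r>0$ put $\zeta_r(\X):=\zeta(r^{-1}\X)$. The
following conditions, and their labels, come from \cite{MP}. In P3 and P4 the
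sets $\cY,\cZ$ range over all disjoint finite subsets of $\R^d$, and
$c_1,c_2\in[0,\infty)$ are constants.
\begin{enumerate}
\item[P1] {\em Measurability:} for each $k$, the value
$\zeta(\{x_1,\ldots,x_k\})$ depends measurably on the $k$-tuple of distinct
points $(x_1,\ldots,x_k)$.
\item[P2] {\em Translation invariance:} translating $\X$ does not change
$\zeta(\X)$.
\item[P3] {\em Almost subadditivity:}
$\zeta(\cY\cup\cZ)\le\zeta(\cY)+\zeta(\cZ)+c_1$.
\item[P4] {\em Superadditivity up to boundary:}
$$
\zeta(\cY\cup\cZ)\ge\zeta(\cY)+\zeta(\cZ)
-c_2\,|\{y\in\cY:\dist(y,\cZ)\le1\}|.
$$
\item[P5] {\em Local sublinear growth:} the supremum of $\zeta(\X)/|\X|$ over
finite $\X\subset B_\delta(o)$ with $|\X|\ge1/\delta$ tends to $0$ as
$\delta\downarrow0$.
\end{enumerate}
Three more conditions are relevant only to the dense limit.
\begin{enumerate}
\item[P$5'$] $\zeta$ is bounded on the finite subsets of $B_{1/2}(o)$.
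\item[P6] $\zeta(\X)\le\zeta(\cY)$ whenever $\X\subset\cY$.
\item[P8] $\zeta(\X)$ depends only on the isomorphism class of $G(\X,1)$.
\end{enumerate}
Condition P8 implies P1 and P2. The independence number of $G(\X,1)$ satisfies
all of these conditions, with $c_1=0$ and $c_2=1$. Many further examples are
given in \cite[Sections 3 and 4]{MP}.

\subsection{The thermodynamic limit}

For $\lambda,s>0$ define
$$
\rho_s(\lambda):=\frac{\E\zeta(\cH_{\lambda,s})}{\lambda s^d},
$$
and put $\rho_s(0):=0$. The main result is Theorem 2.1 of \cite{MP}.

\begin{theo}[LLN in the thermodynamic limit]
\label{ththerm}
Assume P1--P5. Then $\rho(\lambda):=\lim_{s\to\infty}\rho_s(\lambda)$ exists
and is finite for every $\lambda\ge0$. If $nr_n^d\to t\in(0,\infty)$, then
both $n^{-1}\zeta_{r_n}(\X_n)$ and $n^{-1}\zeta_{r_n}(\Po_n)$ converge,
completely and in $L^2$, to
$$
\int\rho(tf(x))f(x)\,dx.
$$
\end{theo}

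\subsection{The dense limit}

Let $\zeta^*(Q_s)\in[0,\infty]$ be the supremum of $\zeta$ over the finite
subsets of $Q_s$. The next result contains Theorem 2.7 of \cite{MP}. It does
not require P5 or P$5'$, provided we allow an infinite limit.

\begin{theo}[LLN in the dense limit]
\label{thdense}
Assume P3, P4, P6 and P8. Then
$\ozeta:=\lim_{s\to\infty}s^{-d}\zeta^*(Q_s)$ exists in $[0,\infty]$, and is
finite if P$5'$ holds. Suppose that $\mu^\perp=0$, and that $A:=\{f>0\}$ is
bounded with $\Leb(\partial A)=0$. If $r_n\to0$ and $nr_n^d\to\infty$, then
$r_n^d\zeta_{r_n}(\X_n)\to\ozeta\,\Leb(A)$ almost surely.
\end{theo}

\section{Proof for the thermodynamic limit}
\label{secproof}

In this section we assume P1--P5 and $nr_n^d\to t\in(0,\infty)$. Put
$K:=1+\zeta(\{o\})+c_1+c_2$ and $\chi(\X):=\one\{\X\neq\emptyset\}$.

\begin{lemm}
\label{lemelem}
Let $\psi$ be either $\zeta$ or $\chi$.

(i) For finite $\X,\cY$ we have
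$|\psi(\X)-\psi(\cY)|\le K|\X\triangle\cY|$. In particular
$\psi(\X)\le K|\X|$.

(ii) Given $s,\eps>0$, there is $C<\infty$ such that
$\psi(\X)\le\eps|\X|+C$ for all finite $\X\subset Q_s$.
\end{lemm}

\begin{proof}
Both parts are clear for $\chi$. By P2--P4 with $\cY$ a singleton, adding one
point changes $\zeta$ by an amount between $\zeta(\{o\})-c_2$ and
$\zeta(\{o\})+c_1$. This gives (i). By P5, P2 and (i), there is $\delta>0$
such that $\zeta(\X)\le\eps|\X|+K/\delta$ whenever $\X$ lies in a ball of
radius $\delta$. Split $Q_s$ into finitely many sets, each lying in such a
ball, and apply P3 to get (ii).
\end{proof}

The next lemma is deterministic. We write $\X[y]:=(\X-y)\cap Q_s$ for the part
of $\X$ seen through a window of side $s$ centred at $y$.

\begin{lemm}[Sliding window]
\label{lemwindow}
For every $s>0$ and every finite $\X\subset\R^d$,
$$
-\frac{2dc_2}{s}\,|\X|\;\le\;\zeta(\X)-\frac1{s^d}\int\zeta(\X[y])\,dy
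\;\le\;\frac{c_1}{s^d}\int\chi(\X[y])\,dy.
$$
\end{lemm}

\begin{proof}
For $u\in Q_s$, the cubes $y+Q_s$ with $y\in u+s\Z^d$ tile $\R^d$. Let
$\beta(u)$ count the points of $\X$ within distance $1$ of the boundary of
their own tile. Assemble $\X$ one occupied tile at a time, applying P3 and P4
with $\cY$ the new piece and $\cZ$ the union of the earlier pieces. Using P2,
we get
$$
-c_2\beta(u)\;\le\;\zeta(\X)-\sum_{y\in u+s\Z^d}\zeta(\X[y])
\;\le\;c_1\sum_{y\in u+s\Z^d}\chi(\X[y]).
$$
Now average over $u$ uniform in $Q_s$. Each sum becomes $s^{-d}$ times the
corresponding integral over $\R^d$. The position of a given point within its
tile is uniform, so the average of $\beta(u)$ is at most $2d|\X|/s$.
\end{proof}

Next we magnify the Poisson sample around $x$, setting
$\cW_{n,x}:=\big(r_n^{-1}(\Po_n-x)\big)\cap Q_s$.

\begin{lemm}[Limit of the window average]
\label{lemlocal}
Fix $s>0$ and let $\psi$ be either $\zeta$ or $\chi$. Then
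$$
\lim_{n\to\infty}\int\E\psi(\cW_{n,x})\,dx=\int\E\psi(\cH_{tf(x),s})\,dx.
$$
\end{lemm}

\begin{proof}
Call the two integrands $g_n(x)$ and $g(x)$. The process $\cW_{n,x}$ is
Poisson on $Q_s$, with intensity measure $\nu(D)=n\mu(x+r_nD)$. The intensity
measure of $\cH_{tf(x),s}$ is $\nu'=tf(x)\Leb|_{Q_s}$. Couple the two
processes by adding independent Poisson processes with intensities
$(\nu-\nu')^+$ and $(\nu'-\nu)^+$, respectively, to a common one with
intensity $\nu\wedge\nu'$. Their symmetric difference has mean size
$|\nu-\nu'|(Q_s)$, so by Lemma \ref{lemelem}(i),
$$
\frac{|g_n(x)-g(x)|}{K}\le
n\int_{x+Q_{sr_n}}|f(y)-f(x)|\,dy+n\mu^\perp(x+Q_{sr_n})
+|nr_n^d-t|\,s^df(x).
$$
By \eqref{eqLeb}, $g_n\to g$ almost everywhere. Fatou's lemma therefore gives
$\liminf\int g_n\ge\int g$.

For the reverse inequality, let $m_n(x):=\E|\cW_{n,x}|=n\mu(x+Q_{sr_n})$. Given
$\eps>0$, choose $R$ with $\mu(B_R(o))>1-\eps$, and put $B:=B_{R+1}(o)$. By
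Fubini's theorem, for all large $n$,
$$
\int m_n=nr_n^ds^d,\qquad \int_{B^c}m_n\le\eps\,nr_n^ds^d.
$$
Lemma \ref{lemelem} gives both $g_n\le Km_n$ and $g_n\le\eps m_n+C$. Hence
$$
g_n\le\min(g_n,C)\one_B+\eps m_n+Km_n\one_{B^c}.
$$
Integrating, and using bounded convergence for the first term, we obtain
$\limsup\int g_n\le\int g+(1+K)\eps ts^d$. Now let $\eps\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ththerm}]
{\em Convergence of means.} Put
$$
a_n:=n^{-1}\E\zeta_{r_n}(\Po_n),\qquad b_s:=\int\rho_s(tf(x))f(x)\,dx.
$$
By Lemma \ref{lemelem}(i), each of $a_n$, $\rho_s$ and $b_s$ lies in $[0,K]$.
Apply Lemma \ref{lemwindow} to $r_n^{-1}\Po_n$, substitute $y=x/r_n$, take
expectations and divide by $n$. This gives
$$
-\frac{2dc_2}{s}\;\le\;a_n-\frac{1}{nr_n^ds^d}\int\E\zeta(\cW_{n,x})\,dx
\;\le\;\frac{c_1}{nr_n^ds^d}\int\E\chi(\cW_{n,x})\,dx.
$$
Let $n\to\infty$ with $s$ fixed. By Lemma \ref{lemlocal} and the bound
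$\E\chi(\cH_{\lambda,s})\le\min(\lambda s^d,1)$,
$$
b_s-\frac{2dc_2}{s}\;\le\;\liminf_{n\to\infty}a_n\;\le\;\limsup_{n\to\infty}a_n
\;\le\;b_s+c_1\int\min\Big(f(x),\frac1{ts^d}\Big)dx.
$$
As $s\to\infty$, the last integral tends to $0$ by dominated convergence. Thus
$$
\limsup_{s\to\infty}b_s\le\liminf_{n\to\infty}a_n
\le\limsup_{n\to\infty}a_n\le\liminf_{s\to\infty}b_s,
$$
so $a_n$ and $b_s$ converge to a common limit.

In the special case where $\mu$ is uniform on $Q_1$ and
$r_n=(\lambda/n)^{1/d}$, we have $b_s=\rho_s(\lambda)$. So $\rho(\lambda)$
exists, and is at most $K$, for every $\lambda>0$. Returning to general $\mu$,
dominated convergence now gives
\begin{equation}
\lim_{n\to\infty}a_n=\lim_{s\to\infty}b_s=\int\rho(tf(x))f(x)\,dx.
\label{eqmeans}
\end{equation}

{\em Concentration.} Put $Z_n:=\zeta_{r_n}(\X_n)$ and
$Z'_n:=\zeta_{r_n}(\Po_n)$. By Lemma \ref{lemelem}(i), altering one $X_i$
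alters $Z_n$ by at most $2K$, so integrating \eqref{eqMcD} yields
$\E(Z_n-\E Z_n)^4=O(n^2)$. The same lemma gives $|Z_n-Z'_n|\le K|N_n-n|$, and
$\E(N_n-n)^4=3n^2+n$. Since $\E Z_n'=na_n$, the triangle inequality in $L^4$
shows that
$$
\E(n^{-1}Z_n-a_n)^4+\E(n^{-1}Z'_n-a_n)^4=O(n^{-2}).
$$
Together with \eqref{eqmeans}, this gives convergence in $L^2$ and, by
Markov's inequality, complete convergence.
\end{proof}

\noindent{\bf Remark.} It is noted in \cite{MP} that P5 can be dropped when
$\mu^\perp=0$. Our proof shows this too. We used P5 only to bound
$\limsup\int g_n$ in Lemma \ref{lemlocal}. If $\mu^\perp=0$, then
$m_n\to ts^df$ almost everywhere and $\int m_n\to\int ts^df$. The required
bound then follows from Fatou's lemma applied to $Km_n-g_n\ge0$.

\section{Proof for the dense limit}
\label{secdense}

This section does not depend on Section \ref{secproof}. We work under the
hypotheses of Theorem \ref{thdense}, so that $0<\Leb(A)<\infty$. We first show
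that the sample fills $A$, in the sense studied by Devroye and Wise \cite{DW}.

\begin{lemm}
\label{lemfill}
Fix $\delta>0$ and let $U_n:=\{x\in A:\dist(x,\X_n)>\delta r_n\}$. Then
$\Leb(U_n)\to0$ almost surely.
\end{lemm}

\begin{proof}
Put $h_n:=\min(\delta r_n,n^{-3/(4d)})$ and
$V_n:=\Leb\{x\in A:\dist(x,\X_n)>h_n\}$, so that $V_n\ge\Leb(U_n)$. Since
$nh_n^d\to\infty$, \eqref{eqLeb} gives $n\mu(B_{h_n}(x))\to\infty$ for almost
every $x\in A$. Hence
$$
\E V_n=\int_A\big(1-\mu(B_{h_n}(x))\big)^n\,dx\to0.
$$
Altering one $X_i$ alters $V_n$ by at most $\Leb(B_{h_n}(o))=O(n^{-3/4})$. By
\eqref{eqMcD}, $V_n-\E V_n\to0$ completely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thdense}]
Put
$$
\zeta_+:=\inf_{s>0}\frac{\zeta^*(Q_s)+c_1}{s^d},\qquad
\zeta_-:=\sup_{s>0}\frac{\zeta^*(Q_s)}{(s+2)^d}.
$$
Fix $s>0$. Since $A$ is bounded and $\Leb(\partial A)=0$, at most
$(\Leb(A)+o(1))(sr_n)^{-d}$ tiles of a grid of mesh $sr_n$ meet $A$. Almost
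surely $\X_n\subset A$, so applying P3 and then optimizing over $s$ gives
\begin{equation}
\limsup_{n\to\infty}r_n^d\zeta_{r_n}(\X_n)\le\zeta_+\Leb(A).
\label{equp}
\end{equation}

For a lower bound, fix $s>0$ and a nonempty set
$\cZ=\{z_1,\ldots,z_k\}\subset Q_s$. As in \cite{MP}, we shrink $\cZ$ slightly
towards $o$ without changing its graph, so that it lies in the interior of
$Q_s$ and has no two points at distance exactly $1$. For small $\delta>0$ the
balls $B_\delta(z_i)$ are then disjoint subsets of $Q_s$. Moreover, by P8, any
set consisting of one point from each ball has $\zeta$-value $\zeta(\cZ)$.

Call $y$ {\em good} if $r_n^{-1}\X_n-y$ meets all $k$ balls. For
$u\in Q_{s+2}$, the cubes $y+Q_s$ with $y\in u+(s+2)\Z^d$ are at distance at
least $2$ from each other. By P6 and P4, therefore, $\zeta_{r_n}(\X_n)$ is at
least $\zeta(\cZ)$ times the number of good points in this lattice. Averaging
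over $u$ gives
$$
\zeta_{r_n}(\X_n)\ge(s+2)^{-d}\zeta(\cZ)\,\Leb\{y:y\text{ is good}\}.
$$
The point $x/r_n$ is good whenever $x+r_nz_i\in A\setminus U_n$ for all $i$.
Hence
$$
r_n^d\zeta_{r_n}(\X_n)\ge\frac{\zeta(\cZ)}{(s+2)^d}
\left(\Leb\Big(\bigcap_{i=1}^k(A-r_nz_i)\Big)-k\,\Leb(U_n)\right).
$$
Every interior point of $A$ eventually lies in this intersection. So by Lemma
\ref{lemfill}, the bracket tends to $\Leb(A)$ almost surely. Taking a sequence
of pairs $(s,\cZ)$ along which $(s+2)^{-d}\zeta(\cZ)\to\zeta_-$, we obtain,
almost surely,
\begin{equation}
\liminf_{n\to\infty}r_n^d\zeta_{r_n}(\X_n)\ge\zeta_-\Leb(A).
\label{eqlow}
\end{equation}

Comparing \eqref{equp} with \eqref{eqlow} for any one admissible choice of
$\mu$ and $(r_n)$ shows that $\zeta_-\le\zeta_+$. On the other hand, by
definition,
$$
\zeta_+\le\liminf_{s\to\infty}s^{-d}\zeta^*(Q_s)
\le\limsup_{s\to\infty}s^{-d}\zeta^*(Q_s)\le\zeta_-.
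$$
Thus $\ozeta$ exists and equals both $\zeta_+$ and $\zeta_-$, and the LLN
follows from \eqref{equp} and \eqref{eqlow}. Finally, under P$5'$ we have
$\zeta^*(Q_s)<\infty$ for small $s$, so $\ozeta=\zeta_+<\infty$.
\end{proof}

\end{document}
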